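\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bd}{\mathbf d}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
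\newcommand{\bxi}{\boldsymbol\xi}

\title[Elastic transmission eigenfunctions at corners]{A short proof that generalized elastic transmission eigenfunctions vanish at corners, and an application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a pair $(\bv,\bw)$ of generalized elastic transmission eigenfunctions: solutions of two Lam\'e systems whose displacements agree on the boundary and whose tractions differ by $\eta\bv$. Diao, Liu and Sun showed that $\bv$ vanishes at a planar corner, or on an edge in space, if $\eta\neq0$ there and $\bv$ either is H\"older continuous or has a Fourier extension property. We give one short proof for both dimensions and both criteria, under weaker hypotheses. A dipole placed just outside the corner yields solutions of the static Lam\'e system that form an approximate identity on the boundary, and the theorem follows from Green's formula. In the plane, the same kernel shows that no regularity criterion is needed. As an application, we recover a convex polygon or polyhedron from one far-field pattern.
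\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

We begin with the scattering model behind the problem. Let $n\in\{2,3\}$, $\mu>0$ and $n\lambda+2\mu>0$. The Lam\'e operator and its traction are\footnote{In \cite{DLS} the operator is printed with $\lambda\Delta$ in place of $\mu\Delta$. We read this as a misprint, since the traction, the wave numbers and the Green formula used there all belong to \eqref{eq:lame}.}
\begin{equation}\label{eq:lame}
\cL\bu=\mu\Delta\bu+(\lambda+\mu)\nabla(\nabla\cdot\bu),\qquad
T_\nu\bu=\lambda(\nabla\cdot\bu)\nu+\mu(\nabla\bu+\nabla\bu^\top)\nu .
\end{equation}
A scatterer consists of a bounded Lipschitz domain $\Omega\subset\R^n$ with connected complement and outward normal $\nu$, a density $q=1+V\in L^\infty(\Omega)$, and a boundary parameter $\eta\in L^\infty(\partial\Omega)$. An incident wave of frequency $\omega>0$ is an entire solution of $\cL\bu^i+\omega^2\bu^i=\bo$. The interior and exterior parts $\bu^-$, $\bu^+$ of the total field $\bu\in H^1_{\rm loc}(\R^n)^n$ satisfy
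\begin{equation}\label{eq:scat}
\begin{cases}
\cL\bu^-+\omega^2q\bu^-=\bo&\text{in }\Omega,\\
\cL\bu^++\omega^2\bu^+=\bo&\text{in }\R^n\setminus\overline\Omega,\\
\bu^-=\bu^+,\quad T_\nu\bu^-=T_\nu\bu^++\eta\bu^+&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and $\bu^+-\bu^i$ obeys the Kupradze radiation condition. If the scatterer is invisible, so that $\bu^+=\bu^i$, then $(\bv,\bw)=(\bu^i,\bu^-)$ solves
\begin{equation}\label{eq:itp}
\begin{cases}
\cL\bv+\omega^2\bv=\bo,\quad \cL\bw+\omega^2q\bw=\bo&\text{in }\Omega,\\
\bw=\bv,\quad T_\nu\bw=T_\nu\bv+\eta\bv&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Nontrivial $H^1$ solutions of \eqref{eq:itp} are called generalized elastic transmission eigenfunctions.

That corners obstruct invisibility was discovered by Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS}; see \cite{CV} for a recent survey. The vanishing of transmission eigenfunctions at corners was studied in \cite{BLiu,B} for acoustic waves, in \cite{BLin} for elastic waves with $\eta=0$, and in \cite{DCL} for acoustic waves with $\eta\ne0$. Diao, Liu and Sun \cite{DLS} established it for \eqref{eq:itp}. They test the system against a complex geometrical optics (CGO) solution, expand Herglotz approximations of $\bv$ in Bessel series, and couple the CGO parameter to the index of approximation. Edges require a dimension reduction and a second series of estimates.

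The later treatment of the scalar problem in \cite{DDL} keeps the CGO solution and the Bessel expansions. Related vanishing and uniqueness results are in \cite{DFL,DTLT}. Among recent work on corner scattering, Ruff and Xiao \cite{RX} use CGO solutions for scalar sources with jumps. Kow, Salo and Shahgholian \cite{KSS} treat anisotropic elastic media and entire incident waves by Lipschitz estimates and an analysis of blow-up limits. Our purpose is to prove the theorem of \cite{DLS} with none of these tools.

\subsection{Mathematical setup and summary of the results}

For $0<\theta_0<\pi$, let $W$ be the sector $\{(r\cos\theta,r\sin\theta):r>0,\ |\theta|<\theta_0\}$ if $n=2$, and the product of this sector with $\R$ if $n=3$. With $B_r$ the ball of radius $r$ about $\bo\in\R^n$, put
\[
\Gamma=\partial W,\qquad S_r=W\cap B_r,\qquad \Gamma_r=\Gamma\cap B_r.
\]
We always assume that the corner is \emph{non-degenerate}, that is, $\theta_0\ne\pi/2$. A rigid motion brings every planar corner and every edge point considered in \cite{DLS}, convex or not, to this position. We use only the local form of \eqref{eq:itp}: for some $h>0$, the fields $\bv,\bw\in H^1(S_h)^n$ satisfy
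\begin{equation}\label{eq:loc}
\begin{cases}
\cL\bv+\omega^2\bv=\bo,\quad \cL\bw+\omega^2q\bw=\bo&\text{in }S_h,\\
\bw=\bv,\quad T_\nu\bw=T_\nu\bv+\eta\bv&\text{on }\Gamma_h,
\end{cases}
\end{equation}
where $q=1+V\in L^\infty(S_h)$ and $\eta\in L^\infty(\Gamma_h)$. All functions may be complex valued. We call a function $g$ \emph{continuous at $\bo$} if $\operatorname{ess\,sup}_{|\bx|<r}|g-g(\bo)|\to0$ as $r\to0$ for some value $g(\bo)$. This property passes from an $H^1$ function to its trace.

Let $k_p=\omega/\sqrt{\lambda+2\mu}$ and $k_s=\omega/\sqrt\mu$. We say that $\bv$ has the \emph{Fourier extension property} if there are Herglotz waves
\begin{equation}\label{eq:herg}
\bv_j(\bx)=\int_{\mathbb S^{n-1}}\big(e^{\mathrm ik_p\bx\cdot\bd}\bg_{jp}(\bd)+e^{\mathrm ik_s\bx\cdot\bd}\bg_{js}(\bd)\big)\dd\sigma(\bd),\qquad j=1,2,\dots,
\end{equation}
and constants $C,\beta,\gamma>0$ such that
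\begin{equation}\label{eq:rate}
\|\bv-\bv_j\|_{L^2(S_h)}\le Cj^{-\gamma},\qquad \|\bg_{jp}\|_{L^2}+\|\bg_{js}\|_{L^2}\le Cj^{\beta}.
\end{equation}

The main result of \cite{DLS} consists of Theorems 2.1, 2.3, 3.1 and 3.4 there. They assert that
\begin{equation}\label{eq:van}
\lim_{\rho\to0}\frac1{|S_\rho|}\int_{S_\rho}|\bv|\dd\bx=0
\end{equation}
under the following hypotheses. The functions $\eta$ and $q\bw$ are H\"older continuous near $\bo$, and $\eta(\bo)\ne0$. The field $\bv$ either is H\"older continuous or satisfies \eqref{eq:rate} with the $H^1(S_h)$ norm and $\gamma>\beta$. For $n=3$ it is also assumed that $\lambda\neq0$, that $\eta$ is independent of $x_3$, and that $\bv-\bw\in C^{1,\alpha}$.

Theorem \ref{thm:main} below contains all four statements. It needs no hypothesis on $q\bw$ and none of the additional assumptions for $n=3$. Its proof has three steps. First, \eqref{eq:rate} forces $\bv$ to be smooth, so both criteria reduce to continuity. Second, an explicit matrix $K_\eps$, whose rows solve $\cL\bphi=\bo$, is an approximate identity on $\Gamma$. Hence the integral of $K_\eps\eta\bv$ near the corner tends to $\eta(\bo)\bv(\bo)$. Third, by Green's formula the same integral tends to zero.

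Several ingredients have earlier sources. Harmonic, divergence-free test fields were used at elastic corners in \cite{BLin}. The observation that the boundary term dominates the volume term, with a coefficient that vanishes only for a flat boundary, is from \cite{DCL,DLS}. Singular solutions whose pole approaches the boundary are a classical tool of Isakov \cite{I} and Alessandrini \cite{A}. The first step is Bernstein's dyadic argument from approximation theory; see \cite[Chapter 7]{DL}.

Section \ref{sec:2} contains the complete proof. The other two sections are supplements. Section \ref{sec:3} removes the regularity criteria in the plane, which to our knowledge is new. Section \ref{sec:4} gives an application to the inverse problem.

\section{Vanishing of generalized elastic transmission eigenfunctions at corners: two and three dimensions}\label{sec:2}

We first dispose of the Herglotz waves.

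\begin{lem}\label{lem:smooth}
If $\bv$ has the Fourier extension property, then $\bv\in C^\infty(\overline{S_h})^n$.
\end{lem}

\begin{proof}
Put $\mathbf z_\ell=\bv_{2^{\ell+1}}-\bv_{2^\ell}$. By \eqref{eq:rate}, $\|\mathbf z_\ell\|_{L^2(S_h)}\le C2^{-\gamma\ell}$. Differentiating \eqref{eq:herg} under the integral sign gives $\|\mathbf z_\ell\|_{H^m(S_h)}\le C_m2^{\beta\ell}$ for every $m$. For integers $0<s<m$, the interpolation inequality on the Lipschitz domain $S_h$ \cite[Theorem 5.2]{AF} yields
\[
\|\mathbf z_\ell\|_{H^s}\le C\|\mathbf z_\ell\|_{L^2}^{1-s/m}\|\mathbf z_\ell\|_{H^m}^{s/m}\le C_m'\,2^{-\ell(\gamma-(\beta+\gamma)s/m)}.
\]
Given $s$, this is summable in $\ell$ once $m$ is large. Hence $\bv=\bv_1+\sum_{\ell\ge0}\mathbf z_\ell$ lies in $H^s(S_h)^n$ for every $s$, and the Sobolev embedding applies.
\end{proof}

Next we construct the test fields. Let $\be_1,\dots,\be_n$ be the standard basis, so that $\be_1$ bisects $W$. From now on, constants do not depend on $\eps>0$.

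\begin{lem}\label{lem:kernel}
There are $n\times n$ matrix functions $K_\eps$, smooth away from the point $-\eps\be_1\notin\overline W$, whose rows solve $\cL\bphi=\bo$ and which satisfy
\begin{gather}
|\nabla^mK_\eps(\bx)|\le C_m\,\eps(\eps+|\bx|)^{-n-m}\qquad(\bx\in\overline W,\ m\ge0),\label{eq:bound}\\
\int_\Gamma K_\eps\dd\sigma=I.\label{eq:mass}
\end{gather}
\end{lem}

\begin{proof}
Consider the Coulomb field and the dipole field
\[
\bE(\bx)=\frac{\bx}{|\bx|^n},\qquad \bD_\eps(\bx)=-\eps\,(\partial_1\bE)(\bx+\eps\be_1).
\]
The closed cone $\overline W$ does not contain $-\be_1$, so $|\bx+\eps\be_1|\ge c(\eps+|\bx|)$ on it. As $\partial_1\bE$ is homogeneous of degree $-n$, the field $\bD_\eps$ obeys \eqref{eq:bound}. By the same homogeneity, for each unit vector $\bxi\in\Gamma$,
\[
\int_0^\infty\bD_\eps(r\bxi)\,r^{n-2}\dd r=\int_0^\infty\frac{\mathrm d}{\mathrm dr}\,\bE\Big(\bxi+\frac\eps r\be_1\Big)\dd r=\bE(\bxi)=\bxi .
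\]
Let $\boldsymbol\tau_\pm=\cos\theta_0\,\be_1\pm\sin\theta_0\,\be_2$. For $n=2$ the unit vectors of $\Gamma$ are $\boldsymbol\tau_\pm$. For $n=3$ they form the two half circles $\sin t\,\boldsymbol\tau_\pm+\cos t\,\be_3$, $0\le t\le\pi$, over which $\bxi$ integrates to $2\boldsymbol\tau_\pm$. Polar coordinates on $\Gamma$ therefore give
\[
\int_\Gamma\bD_\eps\dd\sigma=b\,\be_1,\qquad b=2(n-1)\cos\theta_0\neq0 .
\]

Let $M_1=I$ and $M_k=\be_k\be_1^\top-\be_1\be_k^\top$ for $k\ge2$. Take $b^{-1}M_k\bD_\eps$ as the $k$th row of $K_\eps$. Then \eqref{eq:bound} holds, and so does \eqref{eq:mass} because $M_k\be_1=\be_k$. Finally, $\bD_\eps$ is the gradient of a harmonic function, so $\nabla\bD_\eps$ is symmetric and trace free. Since $M_k$ is the identity or is skew, $\nabla\cdot(M_k\bD_\eps)=\operatorname{tr}(M_k\nabla\bD_\eps)=0$. Each row is thus harmonic and divergence free, and $\cL$ annihilates it.
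\end{proof}

Write $P_\eps(\bx)=\eps(\eps+|\bx|)^{-n}$. By scaling, $\int_\Gamma P_\eps\dd\sigma$ is finite and independent of $\eps$. On $\Gamma\setminus\Gamma_r$, for fixed $r$, both the supremum and the integral of $P_\eps$ are $O(\eps)$. Hence, just as for the Poisson kernel,
\begin{equation}\label{eq:approx}
\lim_{\eps\to0}\int_\Gamma|g-g(\bo)|\,P_\eps\dd\sigma=0\qquad\text{if $g\in L^1(\Gamma)$ is continuous at $\bo$.}
\end{equation}
Fix $\chi\in C_c^\infty(B_h)$ with $\chi=1$ on $B_{h/2}$. We extend $\eta$, and all products with $\chi$, by zero outside $B_h$.

\begin{lem}\label{lem:green}
Every solution of \eqref{eq:loc} satisfies $\displaystyle\lim_{\eps\to0}\int_\Gamma K_\eps\,\eta\chi\bv\dd\sigma=\bo$.
\end{lem}

\begin{proof}
Put $\bU=\bw-\bv$ and $\bff=\omega^2(\bv-q\bw)$. Then $\cL\bU=\bff$ in $S_h$, while $\bU=\bo$ and $T_\nu\bU=\eta\bv$ on $\Gamma_h$. Green's formula, which holds for $\bU\in H^1$ with $\cL\bU\in L^2$ \cite[Theorem 4.4]{M}, gives
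\begin{equation}\label{eq:green}
\int_{\Gamma_h}\eta\bv\cdot\bphi\dd\sigma=\int_{S_h}\bff\cdot\bphi\dd\bx-\int_{S_h}\bU\cdot\cL\bphi\dd\bx
\end{equation}
for every $\bphi\in C^\infty(\overline{S_h})^n$ that vanishes near $\partial B_h$.

Let $\bphi$ be a row of $\chi K_\eps$. Then $\cL\bphi$ is zero in $S_{h/2}$ and, by \eqref{eq:bound}, uniformly $O(\eps)$ in the rest of $S_h$. So the last integral tends to zero. Moreover $\bphi\to\bo$ pointwise in $S_h$, and $|\bphi|\le C|\bx|^{1-n}\in L^{6/5}(S_h)$. Since $\bff\in L^6(S_h)^n$ by the Sobolev embedding, the middle integral tends to zero by dominated convergence.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\in\{2,3\}$, and let $\bv,\bw\in H^1(S_h)^n$ solve \eqref{eq:loc} at a non-degenerate corner. Suppose that
\begin{itemize}
\item[\rm(a)] $\bv$ is continuous at $\bo$ or has the Fourier extension property;
\item[\rm(b)] $\eta$ is continuous at $\bo$ and $\eta(\bo)\ne0$.
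\end{itemize}
Then $\bv$ is continuous at $\bo$ and $\bv(\bo)=\bo$. In particular, \eqref{eq:van} holds.
\end{thm}

\begin{proof}
By Lemma \ref{lem:smooth}, $\bv$ is continuous at $\bo$ in either case. Hence so is $\bg=\eta\chi\bv\in L^1(\Gamma)^n$. By \eqref{eq:mass},
\[
\eta(\bo)\bv(\bo)=\bg(\bo)=\int_\Gamma K_\eps\,\bg\dd\sigma+\int_\Gamma K_\eps\,\big(\bg(\bo)-\bg\big)\dd\sigma .
\]
As $\eps\to0$, the first integral tends to zero by Lemma \ref{lem:green}, and the second by \eqref{eq:bound} and \eqref{eq:approx}. Since $\eta(\bo)\neq0$, we obtain $\bv(\bo)=\bo$.
\end{proof}

\begin{rem}
In \cite{DDL,DFL}, Herglotz approximation with polynomial rates is described as admitting functions that are less regular than H\"older continuous. Lemma \ref{lem:smooth}, whose proof also applies to scalar waves, shows that it is in fact the more restrictive of the two criteria.
\end{rem}

A derivative of the same kernel handles the case $\eta\equiv0$, which is the subject of Corollaries 2.2, 3.2 and 3.3 of \cite{DLS}.

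\begin{cor}\label{cor:zero}
In Theorem \ref{thm:main}, replace {\rm(b)} by the assumption that $\eta=0$ on $\Gamma_h$ and that $q\bw$ or $q$ is continuous at $\bo$. Then $V\bw$ is continuous at $\bo$ and vanishes there. If moreover $V$ is continuous at $\bo$ and $V(\bo)\ne0$, then $\bv(\bo)=\bw(\bo)=\bo$.
\end{cor}

\begin{proof}
Extend $\bU$ and $\bff$ by zero to $B_h$. Then $\bU\in H^1(B_h)^n$, and \eqref{eq:green} says that $\cL\bU=\bff\in L^2$ in $B_h$. By interior elliptic regularity $\bU\in H^2_{\rm loc}(B_h)^n$. So $\bU$ is continuous, and $\bU(\bo)=\bo$ because $\bU$ vanishes outside $W$. It follows that $\bw=\bv+\bU$ and $\bff|_{S_h}$ are continuous at $\bo$.

Inserting the rows of $\chi\,\partial_1K_\eps$ in \eqref{eq:green} gives $\int_W(\partial_1K_\eps)\chi\bff\dd\bx=O(\eps)$. Since $\nu\cdot\be_1=-\sin\theta_0$ on $\Gamma$, the divergence theorem, \eqref{eq:bound} and \eqref{eq:mass} give $\int_W\partial_1K_\eps\dd\bx=-\sin\theta_0\,I$. The argument for \eqref{eq:approx} applies equally on $W$ to the majorant $\eps(\eps+|\bx|)^{-n-1}$ of $\partial_1K_\eps$. Letting $\eps\to0$, we find $\bff(\bo)=\bo$. Both claims now follow from $V\bw=-\omega^{-2}\bff-\bU$.
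\end{proof}

\section{Vanishing without regularity criteria: two-dimensional case}\label{sec:3}

Lemma \ref{lem:green} uses only $H^1$ regularity. In the plane, $H^1$ functions have vanishing mean oscillation (cf.\ \cite{BN}), and this can take the place of continuity. We need the following form of that fact, which is proved by the dyadic summation of Fefferman and Stein \cite{FS}.

\begin{lem}\label{lem:osc}
Let $n=2$ and $\bpsi\in H^1(W)^2$, and let $\bmm_r$ be the mean of $\bpsi$ over $S_r$. Then, as $\eps\to0$,
\[
\frac1{|S_\eps|}\int_{S_\eps}|\bpsi-\bmm_\eps|\dd\bx\to0,\qquad \int_\Gamma|\bpsi-\bmm_\eps|\,P_\eps\dd\sigma\to0 .
\]
\end{lem}

\begin{proof}
The function $\delta(r)=\|\nabla\bpsi\|_{L^2(S_r)}$ is nondecreasing and bounded, and it tends to zero with $r$. Rescaling the Poincar\'e and trace inequalities on $S_1$ gives
\begin{equation}\label{eq:poin}
\frac1{r^2}\int_{S_r}|\bpsi-\bmm_r|\dd\bx+\frac1r\int_{\Gamma_r}|\bpsi-\bmm_r|\dd\sigma\le C\delta(r).
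\end{equation}
This proves the first claim and shows that $|\bmm_{r/2}-\bmm_r|\le C\delta(r)$. For $r=2^k\eps$, $k\ge0$, we deduce $|\bmm_\eps-\bmm_r|\le Ck\delta(r)$, and then
\[
\int_{\Gamma_r}|\bpsi-\bmm_\eps|\dd\sigma\le C(k+1)\,r\,\delta(r).
\]
We have $P_\eps\le4\eps/r^2$ on $\Gamma_r\setminus\Gamma_{r/2}$, and on all of $\Gamma_r$ when $k=0$. Therefore
\[
\int_\Gamma|\bpsi-\bmm_\eps|\,P_\eps\dd\sigma\le C\sum_{k\ge0}(k+1)2^{-k}\delta(2^k\eps),
\]
which tends to zero by dominated convergence.
\end{proof}

\begin{thm}\label{thm:plane}
Let $n=2$, and let $\bv,\bw\in H^1(S_h)^2$ solve \eqref{eq:loc} at a non-degenerate corner. If $\eta$ is continuous at $\bo$ and $\eta(\bo)\ne0$, then \eqref{eq:van} holds.
\end{thm}

\begin{proof}
Take $\bpsi=\chi\bv$ in Lemma \ref{lem:osc}. By \eqref{eq:mass},
\[
\eta(\bo)\bmm_\eps=\int_\Gamma K_\eps\,\eta\bpsi\dd\sigma+\int_\Gamma K_\eps\,\eta(\bmm_\eps-\bpsi)\dd\sigma+\int_\Gamma\big(\eta(\bo)-\eta\big)K_\eps\,\bmm_\eps\dd\sigma .
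\]
The first two integrals tend to zero by Lemmas \ref{lem:green} and \ref{lem:osc}. The third is $o(1)|\bmm_\eps|$ by \eqref{eq:approx}, so it can be absorbed on the left. Thus $\bmm_\eps\to\bo$, and the first claim of Lemma \ref{lem:osc} gives \eqref{eq:van}.
\end{proof}

\section{A unique recovery result for the inverse elastic problem}\label{sec:4}

We close with the application to convex scatterers. The deduction is that of \cite[Theorem 4.1]{DLS}. It no longer needs a regularity theory for the interior field at corners, and so the restriction to $\eta\equiv0$ made there for $n=3$ disappears. By a \emph{corner point} we mean a vertex of a polygon or an interior point of an edge of a polyhedron.

\begin{defn}
A scatterer $(\Omega;q,\eta)$ together with a solution $\bu$ of \eqref{eq:scat} is \emph{admissible} if
\begin{itemize}
\item[(a)] $\Omega$ is a convex polygon or polyhedron;
\item[(b)] at each corner point, either $\eta$ is continuous and nonzero, or $\eta$ vanishes nearby and $V$ is continuous and nonzero;
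\item[(c)] $\bu$ has no zero in $\R^n\setminus\overline\Omega$.
\end{itemize}
\end{defn}

\begin{thm}
Let $(\Omega_j;q_j,\eta_j)$, $j=1,2$, with total fields $\bu_j$, be admissible for the same incident wave $\bu^i$. If $\bu_1-\bu^i$ and $\bu_2-\bu^i$ have the same compressional and shear far-field patterns, then $\Omega_1=\Omega_2$.
\end{thm}

\begin{proof}
Let $G=\R^n\setminus(\overline{\Omega_1}\cup\overline{\Omega_2})$. Each point of $G$ lies in two half-spaces that miss $\overline{\Omega_1}$ and $\overline{\Omega_2}$ respectively, and their intersection contains a ray from that point. So $G$ is connected. By Rellich's lemma \cite{H}, a radiating solution with zero far-field patterns vanishes outside a large ball. Analyticity then gives $\bu_1=\bu_2$ in $G$.

Suppose that $\Omega_1\ne\Omega_2$. After relabelling, a vertex of $\Omega_2$ lies outside $\overline{\Omega_1}$, and hence so does a corner point $\bx_c$. Near $\bx_c$, the pair $(\bv,\bw)=(\bu_1,\bu_2^-)$ solves \eqref{eq:loc} with coefficients $q_2,\eta_2$, and $\bv$ is smooth. Theorem \ref{thm:main} or Corollary \ref{cor:zero} gives $\bu_1(\bx_c)=\bo$, which contradicts (c).
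\end{proof}

\end{document}
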